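\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{remark}[defin]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the large deviation upper bound for correlated states on a spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiai, Mosonyi and Ogawa proved that if a state of a quantum spin chain has the upper factorization property, then every translation-invariant finite-range interaction has a pressure with respect to it, and the energy per site obeys a large deviation upper bound. We give a short self-contained proof. Its main step compares the Gibbs weight of an interval with the product of the weights of two pieces. The comparison follows from the exponential series and one induction, with no Dyson expansion and no enumeration of clusters. The factorization of Gibbs states follows from the same step, and that of finitely correlated states from the Cauchy--Schwarz inequality.
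\end{abstract}

\section{Introduction}

Large deviation theory for a quantum spin chain starts from the limit of $\frac1n\log\omega(e^{-H_n})$, where $\omega$ is a state and $H_n$ is the energy of $n$ consecutive sites. For a classical chain with weak correlations the limit exists by subadditivity, because deleting one bond changes $e^{-H_n}$ by a bounded factor. For a quantum chain this needs an argument, since the exponential function is not operator monotone.

After the work of Neto\v{c}n\'y and Redig \cite{NR} and of Lenci and Rey-Bellet \cite{LRB} on Gibbs states, Hiai, Mosonyi and Ogawa \cite[Theorem 5.1, Corollary 5.2]{HMO} obtained the limit, and with it the large deviation upper bound, for all states with an upper factorization property. Their proof passes through the infinite-volume Gibbs state of the interaction. It uses Araki's analytic continuation of the dynamics \cite{Araki}, the perturbation bound of \cite{LRB}, a comparison between local and global Gibbs states, and the existence of the ordinary pressure. Large deviation lower bounds were later proved under stronger hypotheses on the state, by Ogata \cite{Og} using transfer operators and by Ogata and Rey-Bellet \cite{OR} using Ruelle--Lanford functions.

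In this paper we reprove the theorem of \cite{HMO} in its full generality without any of these tools. We show directly that deleting a bond changes $e^{-H_n}$ by a bounded factor in the operator order (Section \ref{weights}). The classical subadditivity argument then applies unchanged (Section \ref{pressure}). Section \ref{states} verifies the hypothesis for Gibbs states and finitely correlated states. Its two propositions are not needed for the theorem itself.

The inequality of Section \ref{weights} is known. It follows from Araki's estimates on expansionals \cite{Araki}, and a modern formulation of those is \cite[Corollary 3.4]{BCPH}. What we contribute is a shorter proof, which owes the following to earlier work. The recursion for the Taylor coefficients of $e^{-H}e^{K}$ is used by Bakshi, Liu, Moitra and Tang \cite[Theorem 4.2]{BLMT} at high temperature. Bakshi, Choi and Pilatowsky-Cameo \cite{BCP} apply it to chains at all temperatures, and bound the coefficients by counting growth sets. Avdoshkin and Dymarsky \cite{AD} bound nested commutators by Bell polynomials, through a count of cluster histories and set partitions. P\'erez-Garc\'ia and P\'erez-Hern\'andez \cite{PP} sort the terms of a commutator according to whether the support grows, and then sum over growth sequences. These works also obtain locality estimates, which are not needed here. We keep track of one norm only, and replace the counting by an induction on an explicit majorant, suggested by Dobi\'nski's formula for the Bell numbers.

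\section{Preliminaries}

\subsection{Quantum spin chains}

Fix a finite-dimensional $C^*$-algebra $\A$. Let $\C=\bigotimes_{k\in\Z}\A$ be the spin chain, with unit $\one$ and shift $\gamma$. We write $\C_\Lambda$ for the subalgebra belonging to $\Lambda\subset\Z$, with $\C_\emptyset=\mathbb{C}\one$. For a state $\omega$, the restriction to $\C_\Lambda$ is $\omega_\Lambda$, and $\omega_n:=\omega_{[1,n]}$. An inequality between functionals means that it holds on all positive elements.

Throughout, $\Phi$ is a translation-invariant finite-range interaction. That is, a self-adjoint $\Phi(X)\in\C_X$ is given for each non-empty finite $X\subset\Z$, we have $\Phi(X+1)=\gamma(\Phi(X))$, and there is an integer $r\ge1$ such that $\Phi(X)=0$ when $\diam X>r$. Sums over $X$ run over sets of diameter at most $r$. Put
\[
H_\Lambda:=\sum_{X\subset\Lambda}\Phi(X),\qquad
A_\Phi:=\sum_{X\ni0}\frac{\Phi(X)}{|X|},\qquad
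J:=\sum_{X\ni0}\norm{\Phi(X)},
\]
and $H_n:=H_{[1,n]}$. For every finite $S\subset\Z$,
\begin{equation}\label{local}
\sum_{X\cap S\ne\emptyset}\norm{\Phi(X)}\le J|S|.
\end{equation}

Let $\tau$ be a faithful tracial state of $\C$ that is a translation-invariant product state. The \emph{Gibbs state} of $\Phi$ is the weak$^*$ limit, as $\Lambda\nearrow\Z$, of
\[
\varphi^\Lambda(a):=\tau(e^{-H_\Lambda}a)/\tau(e^{-H_\Lambda}).
\]
The limit exists and is translation-invariant \cite{Araki75}. This fact serves only to define the state.

A \emph{finitely correlated state} \cite{FNW} is specified by a finite-dimensional $C^*$-algebra $\B$, a unital completely positive map $\E:\A\otimes\B\to\B$, and a faithful state $\rho$ on $\B$ with $\rho(\E(\one\otimes b))=\rho(b)$ for all $b$. With $\E^{(1)}:=\E$ and $\E^{(n+1)}:=\E\circ(\id_\A\otimes\E^{(n)})$, it is the translation-invariant state given by
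\[
\omega_n(a)=\rho\bigl(\E^{(n)}(a\otimes\one)\bigr),\qquad a\in\A^{\otimes n}.
\]

\subsection{Large deviations and subadditivity}

Given a state $\omega$, let $\mu_n$ be the distribution of $H_n/n$, so that $\int g\,d\mu_n=\omega(g(H_n/n))$. By \eqref{local}, $\mu_n$ is supported in $[-J,J]$. The sequence $(\mu_n)$ satisfies the \emph{large deviation upper bound} with rate function $I$ if
\[
\limsup_{n\to\infty}\frac1n\log\mu_n(F)\le-\inf_{x\in F}I(x)
\qquad\text{for every closed }F\subset\R.
\]

We use Fekete's lemma: if a real sequence $(u_n)_{n\ge n_0}$, $n_0\ge1$, satisfies $u_{m+n}\le u_m+u_n$, then $u_n/n\to\inf_m u_m/m$. (Fix $m$, write $n=km+s$ with $n_0\le s<n_0+m$, and use $u_n\le ku_m+u_s$.)

\section{Factorization of Gibbs weights}\label{weights}

\begin{lemma}\label{cut}
Cut a finite set $\Lambda\subset\Z$ into $\Lambda_-:=\Lambda\cap(-\infty,0]$ and $\Lambda_+:=\Lambda\cap[1,\infty)$. Then, with $C:=\exp(2e^{2rJ})$,
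\[
C^{-1}\,e^{-H_{\Lambda_-}}\otimes e^{-H_{\Lambda_+}}\le e^{-H_\Lambda}\le C\,e^{-H_{\Lambda_-}}\otimes e^{-H_{\Lambda_+}}.
\]
\end{lemma}

\begin{proof}
Put $H:=H_\Lambda$, $K:=H_{\Lambda_-}+H_{\Lambda_+}$ and $c:=2rJ$, and define a linear map on $\C$ by $Dx:=\frac12(xK-Hx)$. Since left and right multiplications commute,
\[
T:=e^{-H/2}e^{K/2}=e^{D}\one.
\]
The map $D$ is a sum of one term $D_X$ for each $X\subset\Lambda$. We have $D_Xx=-\frac12\Phi(X)x$ if $X$ meets both sides of the cut, and $D_Xx=\frac12[x,\Phi(X)]$ otherwise. In both cases $\norm{D_X}\le\norm{\Phi(X)}$.

For $\ell\ge0$ let $V_\ell:=[1-\ell r,\ell r]$, a set of $2r\ell$ sites, and let $x\in\C_{V_\ell}$. A set $X\not\subset V_{\ell+1}$ lies on one side of the cut and misses $V_\ell$, so $D_Xx=0$. Let $y$ be the sum of $D_Xx$ over $X\subset V_\ell$, and $z$ the sum over the remaining $X\subset V_{\ell+1}$. Applying \eqref{local} to $V_\ell$ and to $V_{\ell+1}\setminus V_\ell$ gives
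\begin{equation}\label{split}
Dx=y+z,\qquad y\in\C_{V_\ell},\ \ \norm{y}\le c\ell\norm{x},\qquad z\in\C_{V_{\ell+1}},\ \ \norm{z}\le c\norm{x}.
\end{equation}

It follows by induction on $k$ that for all $\ell\ge0$ and $x\in\C_{V_\ell}$,
\begin{equation}\label{majorant}
\norm{D^kx}\le c^k\norm{x}\sum_{j\ge0}\frac{(\ell+j)^k}{j!}\qquad(0^0:=1).
\end{equation}
Indeed, the case $k=0$ is trivial. For the inductive step, write $D^{k+1}x=D^ky+D^kz$ and use \eqref{split} together with
\[
\ell\sum_{j\ge0}\frac{(\ell+j)^k}{j!}+\sum_{j\ge0}\frac{(\ell+1+j)^k}{j!}
=\sum_{j\ge0}\frac{\ell\,(\ell+j)^k+j\,(\ell+j)^k}{j!}
=\sum_{j\ge0}\frac{(\ell+j)^{k+1}}{j!}.
\]

Taking $\ell=0$ and $x=\one$ in \eqref{majorant}, we obtain
\[
\norm{T}\le\sum_{k\ge0}\sum_{j\ge0}\frac{(cj)^k}{k!\,j!}=\sum_{j\ge0}\frac{e^{cj}}{j!}=\exp(e^c).
\]
Hence $e^{-H}=e^{-K/2}\,T^*T\,e^{-K/2}\le Ce^{-K}$. Exchanging $H$ and $K$ only replaces the terms $-\frac12\Phi(X)x$ across the cut by $\frac12x\Phi(X)$, so the same argument gives $e^{-K}\le Ce^{-H}$.
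\end{proof}

\section{Factorization of states}\label{states}

\begin{defin}\label{factdef}
A translation-invariant state $\omega$ has the \emph{upper factorization property} if there is a $\beta>0$ with
\begin{equation}\label{upper}
\omega_{m+n}\le\beta\,\omega_m\otimes\omega_n\qquad\text{for all }m,n\ge1.
\end{equation}
It has the \emph{lower factorization property} if there is an $\alpha>0$ with $\omega_{m+n}\ge\alpha\,\omega_m\otimes\omega_n$ for all $m,n\ge1$.
\end{defin}

In \cite{HMO} the upper property is stated as $\omega_{kM}\le\beta^{k-1}\omega_M^{\otimes k}$ for all $k$ and all large $M$. The two forms are equivalent, as noted there. Iterating \eqref{upper} gives that form. Conversely, take $k=2$ and a large $M\ge m,n$, and restrict to $[M-m+1,M+n]$. The same applies to the lower property.

\begin{prop}\label{gibbs}
The Gibbs state of $\Phi$ has both factorization properties, with $\beta=\alpha^{-1}=C^6$.
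\end{prop}

\begin{proof}
Let $K$ be as in the proof of Lemma \ref{cut}, and put $\psi(a):=\tau(e^{-K}a)/\tau(e^{-K})$. Since $\tau(ab)\ge0$ for $a,b\ge0$, the lemma applies to the numerator and the denominator, and gives
\[
C^{-2}\psi\le\varphi^\Lambda\le C^2\psi.
\]
For $L:=[1-m,0]$ and $R:=[1,n]$ we have $\psi_{L\cup R}=\psi_L\otimes\psi_R$. Using the last display on $L\cup R$, on $L$ and on $R$, we get
\[
C^{-6}\,\varphi^\Lambda_L\otimes\varphi^\Lambda_R\le\varphi^\Lambda_{L\cup R}\le C^6\,\varphi^\Lambda_L\otimes\varphi^\Lambda_R.
\]
Now let $\Lambda\nearrow\Z$.
\end{proof}

\begin{prop}\label{fcs}
Every finitely correlated state has the upper factorization property.
\end{prop}

\begin{proof}
Choose a basis $(b_i)$ of $\B$ with $\rho(b_i^*b_j)=\delta_{ij}$, and put $\beta:=\sum_i\norm{b_i}^2$. The state $\phi:=\rho\circ\E^{(m)}$ on $\A^{\otimes m}\otimes\B$ restricts to $\omega_m$ on the first factor. For $x=\sum_ia_i\otimes b_i$, the triangle inequality for the seminorm $\phi(x^*x)^{1/2}$ and the Cauchy--Schwarz inequality give
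\[
\phi(x^*x)\le\Bigl(\sum_i\norm{b_i}\,\omega_m(a_i^*a_i)^{1/2}\Bigr)^2
\le\beta\sum_i\omega_m(a_i^*a_i)=\beta\,(\omega_m\otimes\rho)(x^*x).
\]
Thus $\phi\le\beta\,\omega_m\otimes\rho$. The map $S(a):=\E^{(n)}(a\otimes\one)$ is completely positive, and it satisfies $\rho\circ S=\omega_n$ and $\phi\circ(\id\otimes S)=\omega_{m+n}$. Composing the inequality with $\id\otimes S$ therefore yields \eqref{upper}.
\end{proof}

\section{Pressure and large deviation upper bound}\label{pressure}

\begin{thm}\label{main}
Let $\omega$ have the upper factorization property. Then for every translation-invariant finite-range interaction $\Phi$ the limit
\[
p_\omega(\Phi):=\lim_{n\to\infty}\frac1n\log\omega(e^{-H_n})
\]
exists, and
\begin{enumerate}
\item[(i)] $|p_\omega(\Phi)|\le\norm{A_\Phi}$;
\item[(ii)] $t\mapsto p_\omega(t\Phi)$ is convex on $\R$ and Lipschitz with constant $\norm{A_\Phi}$.
\end{enumerate}
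\end{thm}

\begin{proof}
Put $Z_n:=\omega(e^{-H_n})>0$. By translation invariance, Lemma \ref{cut} for $\Lambda=[1-m,n]$, and \eqref{upper},
\[
Z_{m+n}\le C\,\omega\bigl(e^{-H_{[1-m,0]}}\otimes e^{-H_{[1,n]}}\bigr)\le C\beta\,Z_mZ_n.
\]
So $\log(C\beta Z_n)$ is subadditive, and the limit exists by Fekete's lemma.

To prove (i) and (ii), note that
\[
\sum_{k=1}^n\gamma^k(A_\Phi)=\sum_X\frac{|X\cap[1,n]|}{|X|}\,\Phi(X).
\]
This differs from $H_n$ only by terms for which $X$ meets $[1-r,0]\cup[n+1,n+r]$. Hence $\norm{H_n}\le n\norm{A_\Phi}+2rJ$ by \eqref{local}. The function
\[
f_n(t):=\frac1n\log\omega(e^{-tH_n})=\frac1n\log\int e^{-ntx}\,d\mu_n(x)
\]
vanishes at $0$ and is convex by H\"older's inequality. It is Lipschitz with constant $\norm{H_n}/n$, because $|x|\le\norm{H_n}/n$ on the support of $\mu_n$. Since $f_n(t)\to p_\omega(t\Phi)$ for every $t$, both claims follow.
\end{proof}

\begin{cor}\label{ld}
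Under the hypotheses of Theorem \ref{main}, the distributions $\mu_n$ of $H_n/n$ satisfy the large deviation upper bound with the rate function
\[
I(x)=\sup_{t\in\R}\{tx-p_\omega(-t\Phi)\}.
\]
In particular, this holds for Gibbs states and for finitely correlated states.
\end{cor}

\begin{proof}
We use the standard covering argument (cf.\ \cite{DZ}). Let $F$ be closed and let $a<\inf_FI$ be real. The open sets $U_t:=\{x:tx-p_\omega(-t\Phi)>a\}$ cover $F$, so finitely many of them cover $F\cap[-J,J]$. For each $t$, Markov's inequality and Theorem \ref{main} give
\[
\mu_n(U_t)\le e^{-n(a+p_\omega(-t\Phi))}\,\omega(e^{tH_n})=e^{-na+o(n)}.
\]
Therefore $\limsup_n\frac1n\log\mu_n(F)\le-a$, and we let $a\nearrow\inf_FI$. The last assertion follows from Propositions \ref{gibbs} and \ref{fcs}.
\end{proof}

\begin{remark}
The function $I$ is a good rate function. It is convex and lower semicontinuous as a supremum of affine functions, and non-negative since $p_\omega(0)=0$. By (i) it is infinite for $|x|>\norm{A_\Phi}$.
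\end{remark}

\section{Concluding remarks}

Section 7 of \cite{HMO} points out that the theorem remains true under a \emph{weak} upper factorization property, in which consecutive blocks are separated by gaps of a fixed length $l$. The present proof covers this case too. Taking two large blocks and restricting, as after Definition \ref{factdef}, that property gives
\[
\omega_{[1-m,0]\cup[l+1,l+n]}\le\beta\,\omega_m\otimes\omega_n\qquad(m,n\ge1).
\]
Apply Lemma \ref{cut} at both ends of the gap, and use $e^{-H_l}\le e^{lJ}\one$ for the gap itself. The result is
\[
Z_{m+l+n}\le\beta'Z_mZ_n,\qquad\beta':=\beta C^2e^{lJ}.
\]
So $u_n:=\log(\beta'Z_{n-l})$, $n>l$, is subadditive, and the rest of Section \ref{pressure} applies unchanged.

We have not revisited the two other results of \cite{HMO}, the large deviation principle for one-site observables and the Chernoff bound. The latter takes the factorization properties as its hypotheses, so by Proposition \ref{gibbs} its application to Gibbs states no longer requires perturbation theory.

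Finally, the dimension enters Lemma \ref{cut} only through \eqref{split}: the part $z$ that enlarges the support has a bound independent of $\ell$. This feature is lost on $\Z^2$, where Bouch \cite{Bouch} showed that a local observable can diverge in finite imaginary time.

\end{document}
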